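# Exact criterion and universality classes for pseudotransitions in one-dimensional systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudotransitions of one-dimensional models are usually explained by projecting the transfer matrix onto two weakly coupled states. We replace this projection by an exact reduction, valid for every finite irreducible transfer matrix. Near a ground-state boundary, an arbitrarily sharp entropy step occurs if and only if a convex function built from the ground states has a corner away from the origin. This criterion proves Rojas's residual-entropy conjecture in a precise form, and shows that the proposed entropy inequality is not necessary. When two quasi-phases compete, there are exactly two generic universality classes. One is the known class, with specific-heat exponent $\alpha=3$. The other requires a quasi-phase that breaks mirror symmetry. It has exponents $5/2$ and $4$, and its interface entropy weights the two phases by $2/3$ and $1/3$. For equal residual entropies we find the exact threshold for an unbounded specific heat. We apply the results to a chiral Doniach chain and to the full $1458\times1458$ transfer matrix of a hexagonal nanowire.

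**Keywords:** Pseudotransitions; Residual entropy; Nearly reducible matrices; Domain walls; Universality

## 1. Introduction

A chain with a finite irreducible transfer matrix has an analytic free energy at every positive temperature [1]. Many such chains nevertheless show an almost discontinuous entropy and a very large specific-heat peak. These anomalies are called pseudotransitions or ultranarrow crossovers [2–4].

One line of work tries to predict them from the ground states. Rojas conjectured, from an analysis of $2\times2$ transfer matrices, that a pseudotransition accompanies any ground-state boundary at which the residual entropy is continuous from at least one side [5]. This rule has since been applied to other chains, including dilute ones [6].

A second line concerns universality. In many solved models the flanks of the peak follow $|T-T_p|^{-3}$ [7]. For decorated chains this is explained by a mapping onto an Ising chain in a temperature-dependent field [8].

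The closest predecessor of this paper is Ref. [9], which projects a nearly block-diagonal transfer matrix onto two states. It finds the entropy $\frac12(\mathcal S_a+\mathcal S_b)$ on the pseudo-critical line. It also proposes, as a necessary but insufficient condition, that the interface entropy lie between the entropies of the adjacent phases. Later work uses this condition [10] and extends the two-state description under an assumed spectral separation [11]. These papers give no necessary and sufficient criterion, and they do not determine when the projection is valid.

Several of our tools come from the theory of zero-temperature limits of Gibbs measures. The decomposition of the ground states into components, their limiting pressure, and the successive merging of components are known there [12–14]. So is the role of optimal cycles of barriers in fixing exponential rates [12,15]. What we add is control of the whole crossover, including two temperature derivatives, and its consequences for pseudotransitions.

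Section 2 gives the exact reduction. Section 3 contains the criterion (Theorem 1), the proof of the conjecture (Theorem 2), the classification (Theorem 3) and the equal-entropy threshold (Theorem 4). Sections 4 and 5 treat two models, and Section 6 concludes. The longer proofs are in the appendices.

## 2. Transfer matrix and sector structure

### 2.1. Transfer matrix

After grouping sites into cells, a chain with finitely many local states and finite-range interactions is described by a finite directed graph, with multiple edges allowed. An edge $e:i\to j$ has degeneracy $g_e>0$ and energy $\varepsilon_e-xm_e$, where $x$ is the control parameter. With $\beta=1/T$,

$$
V_{ij}=\sum_{e:i\to j}g_e\,e^{-\beta\varepsilon_e+um_e},\qquad u=\beta x. \tag{1}
$$

We assume that $\mathbf V$ is irreducible. It need not be symmetric. We write $\rho$ for the spectral radius and $\lambda_1=\rho(\mathbf V)$. The entropy, specific heat and susceptibility are given by

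$$
\mathcal S=(1-\beta\partial_\beta)\ln\lambda_1,\qquad C=\beta^2\partial_\beta^2\ln\lambda_1,\qquad T\chi=\partial_u^2\ln\lambda_1 .
$$

Derivatives in $\beta$ are taken at fixed $x$, and the last derivative at fixed $T$. We study the neighbourhood of $(x,T)=(0,0)$. The letters $c$ and $K$, without indices, denote positive constants.

We use Kingman's theorem [16]: if the nonzero entries of a non-negative matrix are log-convex in a parameter, so is its spectral radius.

### 2.2. Nearly block-diagonal form

Shift the $\varepsilon_e$ by a constant so that the least mean energy of a cycle is zero. A *ground edge* is an edge on a closed path of zero energy. The *sectors* are the strongly connected components of the graph formed by the ground edges. The following gauge is standard in max-plus algebra.

**Lemma 1.** *If a strongly connected graph has no closed path of negative energy, there are numbers $h_i$ such that $\varepsilon_e+h_i-h_j\ge0$ for every edge $e:i\to j$, with equality exactly on ground edges.*

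*Proof.* Let $E(i,j)$ be the least energy of a path from $i$ to $j$, with $E(i,i)=0$. For every vertex $k$, both $h_i=E(k,i)$ and $h_i=-E(i,k)$ satisfy the inequality. The first choice with $k=j$ makes it strict unless $e$ is a ground edge. Take the average of all these choices. Summing around a closed path of zero energy gives equality on its edges. ∎

This change of energies is a diagonal similarity of $\mathbf V$, and we assume it has been made. Then

$$
\mathbf V=\mathbf V_0(u)+\mathbf B(u,\beta). \tag{2}
$$

Here $\mathbf V_0$ contains the ground edges and has one irreducible block $\mathbf A_\nu$ for each sector $\nu$. The remainder $\mathbf B\ge0$ is exponentially small in $\beta$ for bounded $u$. Define

$$
p_\nu(u)=\ln\rho(\mathbf A_\nu(u)),\qquad P(u)=\max_\nu p_\nu(u),\qquad s(u)=P(u)-uP'(u). \tag{3}
$$

Each $p_\nu$ is analytic and convex. Thus $P$ is convex, and it is differentiable except at isolated points, which we call *corners*.

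### 2.3. Exact reduction at a corner

Let $u_p$ be a corner. The sectors with $p_\nu(u_p)=P(u_p)$ are said to *coexist*. When working near $u_p$ we multiply $\mathbf V$ by a constant so that $P(u_p)=0$. This shifts all entropies equally.

For coexisting sectors, let $d_{\mu\nu}$ be the least positive energy of a path from $\mu$ to $\nu$. It is a domain-wall energy if $\mu\ne\nu$, and an excitation gap if $\mu=\nu$. The *wall graph* is the complete directed graph, without loops, on the coexisting sectors, with weights $d_{\mu\nu}$. Let $\Delta_0>0$ be its least cycle mean.

The *base point* is $\lambda=1$, $u=u_p$, $T=0$. A function is *regular* if, near that point, it is analytic in $\lambda$, $u$ and finitely many variables $e^{-\beta\delta_j}$ with $\delta_j>0$.

**Lemma 2.** *Near the base point there is a positive vector $v$, indexed by the coexisting sectors, such that at $\lambda=\lambda_1$*

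$$
Z_\mu v_\mu=\sum_{\nu\ne\mu}W_{\mu\nu}v_\nu,\qquad Z_\mu=U_\mu\ln\frac{\lambda}{w_\mu},\qquad W_{\mu\nu}=c_{\mu\nu}e^{-\beta d_{\mu\nu}}. \tag{4}
$$

*The functions $U_\mu$, $c_{\mu\nu}$ and $w_\mu$ are regular, with $U_\mu=1$ and $c_{\mu\nu}>0$ at the base point. The sector weight $w_\mu$ does not depend on $\lambda$, and*

$$
w_\mu=e^{p_\mu(u)}+[c_{\mu\mu}+o(1)]\,e^{-\beta d_{\mu\mu}}. \tag{5}
$$

The proof is in Appendix A. No excited state is discarded.

Let $\mathbf W$ be the matrix of off-diagonal weights in (4). Positivity of $v$ gives $0<\min_\mu Z_\mu\le\rho(\mathbf W)$. All cycle weights of $e^{\beta\Delta_0}\mathbf W$ are bounded, and hence so are the coefficients and roots of its characteristic polynomial. Therefore

$$
0<\ln\lambda_1-\max_\mu\ln w_\mu\le Ke^{-\beta\Delta_0}. \tag{6}
$$

## 3. Thermodynamic consequences of the sector structure

### 3.1. A necessary and sufficient criterion

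We define the phenomenon without reference to a mechanism. A chain has a *strong pseudotransition* at $x=0$ if there are $x_n\to0$ and $T_n,T_n'\to0$ such that

$$
T_n'/T_n\to1,\qquad \mathcal S(x_n,T_n')-\mathcal S(x_n,T_n)\not\to0 .
$$

That is, a finite entropy is released in a temperature interval of vanishing relative width.

**Theorem 1.** *For every irreducible matrix (1):*

*(a) A strong pseudotransition occurs if and only if $P$ has a corner at some $u_p\ne0$. It lies at $T_p\simeq x/u_p$, and its entropy step is $|u_p|\,[P'(u_p^+)-P'(u_p^-)]$.*

*(b) As $T\to0$ with $x/T\to u_p$, every limit value of $\mathcal S$ lies between $s(u_p^-)$ and $s(u_p^+)$.*

*(c) At any corner, for each small $T$ there is an $x$, with $x/T\to u_p$, at which $T\chi\ge ce^{\Delta_0/T}$. If $u_p\neq0$, then for each small $x$ of the sign of $u_p$ there is a $T$, with $x/T\to u_p$, at which $C\ge ce^{\Delta_0/T}$.*

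*Proof.* Let $x_n\to0$, $\beta_n\to\infty$ and $u_n=\beta_nx_n\to u\in[-\infty,\infty]$. The functions $q_n(r)=\ln\lambda_1(x_n,r\beta_n)$ are convex in $r>0$, and $\mathcal S=q_n(1)-q_n'(1)$. When convex functions converge pointwise, the limit values of their derivatives lie between the one-sided derivatives of the limit.

If $u$ is finite, (2) gives $q_n(r)\to P(ru)$. This proves (b). It also gives $\mathcal S\to s(u)$ if $u$ is not a corner, and $\mathcal S\to P(0)$ if $u=0$.

If $u=+\infty$, let $m_+$ be the largest mean of $m_e$ over cycles of ground edges. Apply Lemma 1 in each sector to the weights $m_+-m_e$. After the resulting diagonal similarity, $e^{-ru_nm_+}\mathbf V$ converges to a matrix independent of $r$ and of the sequence. Indeed, the ground edges on cycles of mean $m_+$ keep their weights $g_e$, and the other ground edges vanish in the limit. The non-ground edges vanish because $x_n\to0$. Write the spectral radius of the limit as $e^{\mathcal S_+}$. Then $q_n(r)-ru_nm_+\to\mathcal S_+$, and hence $\mathcal S\to\mathcal S_+$. The case $u=-\infty$ defines $m_-$ and $\mathcal S_-$ in the same way.

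Suppose there is no nonzero corner. The limit of $\mathcal S$ then depends only on $u$. If $T_n'/T_n\to1$, every subsequence has a further subsequence on which $x_n/T_n$ and $x_n/T_n'$ have the same limit. There is therefore no strong pseudotransition.

Conversely, let $u_p\neq0$ be a corner. For small $\epsilon>0$, the entropies at $T=x/(u_p\pm\epsilon)$ tend to $s(u_p\pm\epsilon)$ as $x\to0$. Letting $\epsilon\to0$ slowly enough proves (a).

For (c), regard everything as a function of $u$, either at fixed $T$ or, if $u_p\ne0$, at fixed $x$. In both cases regularity gives $\ln w_\nu\to p_\nu$ in $C^1$ near $u_p$. Let $m_1<m_2$ be the two smallest distinct slopes $p_\nu'(u_p)$ of coexisting sectors. Let $F_1$ be the maximum of $\ln w_\nu$ over the sectors of slope $m_1$, and $F_2$ the maximum over the others.

These two functions cross at a point $u_*\to u_p$. For a small step $k$, the second difference of $\max(F_1,F_2)$ at $u_*$ is at least $(m_2-m_1)k/2$. Take $k$ to be a large constant times $e^{-\beta\Delta_0}$, evaluated at $u_*$. Over this step $\beta$ changes by $o(1)$. By (6), the second difference of $\ln\lambda_1$ is at least $(m_2-m_1)k/4$. Its second derivative is therefore at least $(m_2-m_1)/(4k)$ somewhere in the interval. This derivative equals $T\chi$ at fixed $T$, and $C/u^2$ at fixed $x$. ∎

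### 3.2. Residual entropy

The same argument, with $x$ small and fixed, shows that $\mathcal S_\pm$ are the residual entropies for $x\gtrless0$. The residual entropy at $x=0$ is $\mathcal S_c=P(0)$, and

$$
P(u)-m_\pm u\to\mathcal S_\pm\qquad(u\to\pm\infty). \tag{7}
$$

The point $x=0$ is a ground-state boundary when $m_+>m_-$. The conjecture of Ref. [5] concerns the case $\mathcal S_c=\mathcal S_-$, or equivalently $\mathcal S_c=\mathcal S_+$ after reversing $x$.

**Theorem 2.** *Let $m_+>m_-$ and $\mathcal S_c=\mathcal S_-$. Then $P$ has a corner $u_p\ge0$, so $\chi$ has an exponentially large peak. Moreover $u_p>0$, so that a strong pseudotransition occurs, unless some sector has both $p_\nu(0)=\mathcal S_c$ and $p_\nu'(0)>m_-$.*

*Proof.* The convex function $P(u)-m_-u$ has a finite limit at $-\infty$, so it is nondecreasing. By (7) it equals $\mathcal S_c$ for $u\le0$. Let $u_p\ge0$ be the last point at which it has this value. This point is finite because $m_+>m_-$.

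For some sector $\nu$, the function $f(u)=p_\nu(u)-m_-u-\mathcal S_c$ is positive on a sequence decreasing to $u_p$. It is convex and analytic, with $f\le0$ on $(-\infty,u_p]$ and $f(u_p)=0$.

If $f'(u_p)=0$, convexity gives $f\ge0$. Then $f$ vanishes on a half-line and hence identically, a contradiction. Thus $f'(u_p)>0$, and $u_p$ is a corner. If $u_p=0$, the sector $\nu$ has the two stated properties. Theorem 1 completes the proof. ∎

The exception is an exact tie in entropy between phases of different magnetization. We return to it in Section 3.4. If all $p_\nu$ are linear with slopes $m_\pm$, then $u_p=(\mathcal S_--\mathcal S_+)/(m_+-m_-)$, which is the familiar formula for $T_p$ [5,9].

The converse of Theorem 2 is false. In the spirit of the field-driven decorated chains of Ref. [4], take $J>0$ and

$$
\mathbf V=\begin{pmatrix}e^{2u}&e^{-\beta J}\\ e^{-\beta J}&1+e^{u}\end{pmatrix}. \tag{8}
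$$

Here $\mathcal S_\pm=0$ and $\mathcal S_c=\ln2$. Nevertheless $P$ has a corner at $u_p=\ln\varphi$, where $\varphi=(1+\sqrt5)/2$. There is a strong pseudotransition with step $(2-\varphi^{-1})\ln\varphi$. By Theorem 3 below, the entropy on the pseudo-critical line tends to half this step, which also exceeds $\mathcal S_\pm$.

The inequality of Ref. [9] was derived for sectors with a single low-lying level. Example (8) shows that it is not necessary in general, whether the interface entropy is taken at $x=0$ or along the pseudo-critical line. Its general form is Theorem 1(b).

### 3.3. Universality classes

A permutation $\pi$ of the states is an *internal symmetry* if $V_{\pi i,\pi j}=V_{ij}$ for all $x$ and $T$. It is a *mirror symmetry* if $V_{\pi j,\pi i}=V_{ij}$ for all $x$ and $T$.

We now suppose that exactly two quasi-phases compete. This means that the coexisting sectors form two classes, $a$ and $b$, under the group of all these symmetries.

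Restrict $\mathbf V$ to the vectors invariant under internal symmetries. This preserves $\lambda_1$ and leaves one or two sectors in each class (Appendix B.1). A class with two sectors $\nu,\bar\nu$, which are mirror images, is called *polar*. The wall graph now has at most four vertices. A simple cycle is *mixed* if it visits both classes.

If the cycle $\nu\to\bar\nu\to\nu$ has a smaller mean than every mixed cycle, merge the pair into one vertex $*$. With $k=(d_{\nu\bar\nu}-d_{\bar\nu\nu})/4$, its wall energies are

$$
d_{*\mu}=\min(d_{\nu\mu}-k,\;d_{\bar\nu\mu}+k),\qquad d_{\mu*}=\min(d_{\mu\nu}+k,\;d_{\mu\bar\nu}-k). \tag{9}
$$

Repeat if the condition then holds for the other pair. Let $\Delta$ be the least cycle mean of the final graph.

The corner is *nonresonant* if all simple cycles of mean $\Delta$ contain the same fraction $\theta$ of vertices of class $a$. Resonance requires an exact linear relation between wall energies. Some mixed cycle is optimal, so at a nonresonant corner

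$$
\theta\in\{\tfrac13,\tfrac12,\tfrac23\}.
$$

Let $w_a$ and $w_b$ be the sector weights, including for a polar class the splitting of its pair (Appendix B.1). Put $\sigma=\ln(w_b/w_a)$. Since $p_a'(u_p)\ne p_b'(u_p)$, the equation $\sigma=0$ defines a *pseudo-critical line* near the base point. At a point $(x,T_p)$ of this line, set

$$
\mathcal S_\nu=(1-\beta\partial_\beta)\ln w_\nu,\qquad \ell=\mathcal S_b-\mathcal S_a .
$$

**Theorem 3.** *Let two quasi-phases compete at a nonresonant corner. There is a constant $A>0$ for which the following holds, with $\omega=Ae^{-\Delta/T_p}$. Let $T_p\to0$ along the pseudo-critical line with $\ell^2/\omega\to\infty$, a condition that is automatic if $u_p\ne0$. At fixed $x$ put $y=(\ell/\omega)(1-T_p/T)$. Then, uniformly for bounded $y$,*

$$
\mathcal S=\mathcal S_a+\ell\,[\Phi'(y)+o(1)],\qquad C=\frac{\ell^2}{\omega}\,[\Phi''(y)+o(1)], \tag{10}
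$$

*where $\Phi>\max(0,y)$ is the unique solution of*

$$
\Phi^{\theta}(\Phi-y)^{1-\theta}=1. \tag{11}
$$

The proof is in Appendix B. In terms of $r=\Phi/(\Phi-y)$, Eq. (11) gives

$$
y=\frac{r-1}{r^{\theta}},\qquad \Phi'=\frac{(1-\theta)r}{\theta+(1-\theta)r},\qquad \Phi''=\frac{\theta(1-\theta)\,r^{1+\theta}}{[\theta+(1-\theta)r]^3}. \tag{12}
$$

Setting $r=1$ gives the entropy on the pseudo-critical line,

$$
\mathcal S(T_p)=\theta\,\mathcal S_a+(1-\theta)\,\mathcal S_b+o(\ell). \tag{13}
$$

The pseudo-critical exponents describe the tails $\Phi''\propto|y|^{-\alpha}$. The limits $r\to0$ (side $a$) and $r\to\infty$ (side $b$) give

$$
\alpha_a=1+\frac1\theta,\qquad \alpha_b=1+\frac1{1-\theta},\qquad(\alpha_a-2)(\alpha_b-2)=1. \tag{14}
$$

Up to exchanging $a$ and $b$, there are two classes.

| Class | Scaling equation | $(\alpha_a,\alpha_b)$ | $\mathcal S(T_p)$ | $\max\Phi''$ |
|---|---|---|---|---|
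| Ising, $\theta=\frac12$ | $\Phi(\Phi-y)=1$ | $(3,3)$ | $\frac12(\mathcal S_a+\mathcal S_b)$ | $\frac14$ |
| Polar, $\theta=\frac23$ | $\Phi^2(\Phi-y)=1$ | $(\frac52,4)$ | $\frac13(2\mathcal S_a+\mathcal S_b)$ | $\frac{16}{243}(\frac52)^{5/3}$ |

If neither quasi-phase is polar, the corner is always nonresonant, with $\theta=\frac12$, $\Delta=\frac12(d_{ab}+d_{ba})$ and $A=\sqrt{c_{ab}c_{ba}}$. This covers symmetric transfer matrices of any size. For them, Theorem 3 proves the exponent $\alpha=3$ of Ref. [7] and the interface entropy of Ref. [9].

### 3.4. Equal residual entropies

A corner at $u_p=0$ carries no finite entropy step, but excitations may still produce a large peak. Ref. [9] notes that the excitation gaps must then differ sufficiently, without giving a threshold.

At $x=0$, the regular function $\sigma$ is a convergent series of decaying exponentials. Write its leading term as $\kappa e^{-\beta\delta}$, with $\delta=\infty$ if the series vanishes. If neither class is polar and $d_{aa}\ne d_{bb}$, then (5) gives $\delta=\min(d_{aa},d_{bb})$.

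**Theorem 4.** *Let two quasi-phases compete at a nonresonant corner $u_p=0$. Then $C$ is unbounded as $T\to0$, $x/T\to0$ if and only if*

$$
\Delta\ge2\delta. \tag{15}
$$

*In that case (10) holds with $\ell\simeq(\kappa\delta/T_p)\,e^{-\delta/T_p}$. The peak therefore grows as $T_p^{-2}e^{(\Delta-2\delta)/T_p}$.*

The proof is in Appendix C. Both cases occur: take a $2\times2$ matrix with diagonal entries $e^u$ and $1+e^{-\beta\delta}$, and off-diagonal entries $e^{-\beta\Delta}$. Its residual entropy is continuous at $x=0$, yet it has no strong pseudotransition. The exception in Theorem 2 is therefore needed.

## 4. Chiral Doniach chain

The Doniach chain studied in Ref. [9] has one ordered state and one degenerate state. We give the ordered state two orientations along the chain, so that the states are $+$, $-$ and $0$. The state $0$ has degeneracy $g>1$ and energy $x$. Bonds between equal states cost nothing. The other bonds have positive energies

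$$
E_{+-}=J_1,\quad E_{-+}=J_2,\quad E_{-0}=E_{0+}=I_1,\quad E_{+0}=E_{0-}=I_2 .
$$

Thus $V_{ij}=\sqrt{z_iz_j}\,e^{-\beta E_{ij}}$, with $z_\pm=1$ and $z_0=z=ge^{-u}$. Exchanging $+$ and $-$ is a mirror symmetry.

### 4.1. Pseudo-critical temperature and universality class

Here $P(u)=\max(0,\ln g-u)$. By Theorem 1 there is a strong pseudotransition at $T_p\simeq x/\ln g$, with step $\ln g$. The cycles of direct walls have means

$$
\tfrac12(J_1+J_2),\qquad\tfrac12(I_1+I_2),\qquad\tfrac13(J_1+2I_1),\qquad\tfrac13(J_2+2I_2).
$$

A wall passing through the third sector cannot lie on an optimal cycle, since counting that sector as a vertex would lower the mean.

If the second mean is strictly the smallest, the chain is in the Ising class. If the third or fourth is strictly the smallest, it is in the polar class. Both classes thus occupy open sets of couplings.

### 4.2. A direct check

Take $J_1=I_1=J$ and $J_2=I_2=J'>J$, the bond energies of the chiral clock model [17]. With $t=e^{-\beta J}$ and $t'=e^{-\beta J'}$, the characteristic equation is

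$$
(\lambda-1)^2(\lambda-z)=z(t^3+t'^3)+tt'\,[\lambda-z+2z(\lambda-1)]. \tag{16}
$$

Substituting $\lambda=1+t\Phi$ and $z=1+ty$ gives $\Phi^2(\Phi-y)=1$ as $T\to0$.

At $z=1$ the matrix is circulant, so each state has probability exactly $1/3$. The entropy there tends to $\frac13\ln g$, in agreement with (13). The two-state formula would give $\frac12\ln g$. It fails because three eigenvalues lie within $O(t)$ of each other.

The restriction to two quasi-phases is essential to the list of classes. Consider $q$ states on a ring, with only forward walls allowed, each of weight $t$. Give $n$ states weight $1$ and the others weight $z$. Then

$$
(\lambda-1)^n(\lambda-z)^{q-n}=z^{q-n}t^q,
$$

and the same substitution yields (11) with $\theta=n/q$. Every rational $\theta\in(0,1)$ therefore occurs if degeneracies unrelated to symmetry are allowed.

## 5. Mixed spin-1/2 and spin-1 hexagonal nanowire

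Each cell of this model [9,18] has a core spin $\tau_i=\pm\frac12$ and a ring of six shell spins $S_{j,i}\in\{0,\pm1\}$. We take unit couplings and one core bond per cell, which reproduces the ground-state energies of Ref. [9]:

$$
\mathcal H=-\sum_{\langle S,S'\rangle}SS'-\sum_{i,j}\left(S_{j,i}\tau_i+DS_{j,i}^2\right)-\sum_i\tau_i\tau_{i+1}.
$$

Each shell spin has four shell neighbours. With $x=D+\frac52$, and up to a constant,

$$
\mathcal H=\tfrac12\sum_{\langle S,S'\rangle}(S-S')^2+\sum_{i,j}\left(\tfrac12S_{j,i}^2-S_{j,i}\tau_i\right)+\sum_i\left(\tfrac14-\tau_i\tau_{i+1}\right)-x\sum_{i,j}S_{j,i}^2. \tag{17}
$$

Sharing the energy of each cell equally between its two bonds makes $\mathbf V$ symmetric.

### 5.1. Sectors and wall energies

Every term in the first three sums of (17) is non-negative. They all vanish only in four uniform states. These form two classes under spin inversion: $a$, with $S=2\tau$, and $b$, with $S=0$. We have $p_a=6u$ and $p_b=0$. The only corner is $u_p=0$, so there is no strong pseudotransition.

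On a path from $a$ to $b$, each of the six rows of shell spins must change value, at a cost of at least $\frac12$ per row. The total equals $3$ only if all rows change on the same bond and the core does not flip. Hence $\Delta=3$ and $A=1$.

The cheapest excitation of $b$ is a single core wall, of energy $\frac12$ and amplitude $1$. Any excitation involving the shell costs at least $1$. An excitation of $a$ either changes a shell row or contains two core walls, and so also costs at least $1$. Hence $\delta=\frac12$ and $\kappa=1$.

### 5.2. Exact low-temperature laws

Since $\Delta>2\delta$, Theorems 3 and 4 apply to the full $1458\times1458$ matrix. As $T_p\to0$,

$$
D+\tfrac52\simeq\frac{T_p}{6}\,e^{-1/(2T_p)},\qquad
C\simeq\frac{e^{2/T_p}}{16\,T_p^2}\left(1+\frac{y^2}{4}\right)^{-3/2},\qquad
y\simeq\frac{T-T_p}{2T_p^2}\,e^{5/(2T_p)}. \tag{18}
$$

The first relation agrees with balancing the diagonal entries of the truncated matrix in Ref. [9]. The other two give the height, shape and width of the peak. The peak diverges although the released entropy tends to zero.

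## 6. Conclusion

For any finite irreducible transfer matrix of the form (1), the corners of $P$ decide whether a sharp entropy step occurs, and they give its position and size. One-sided continuity of the residual entropy forces a corner, but is not necessary for one.

When two quasi-phases compete, the shape of the anomaly is set by the cheapest cycle of domain walls. The two-level scaling form is correct if that cycle visits the two phases equally often. A polar phase allows a cycle of three domains, which gives a second universality class on an open set of couplings.

All results are asymptotic as $T_p\to0$. Theorems 1 and 2 also cover resonant corners and corners with three or more unrelated quasi-phases, but we have not classified the scaling functions there. Continuous spectra and fixed-density ensembles lie outside our setting.

## Appendix A. Proof of Lemma 2

For each coexisting sector, let $|\psi_\nu\rangle$ and $\langle\phi_\nu|$ be the Perron vectors of $\mathbf A_\nu(u)$. Choose them analytic in $u$, with $\langle\phi_\nu|\psi_\nu\rangle=1$, and extend them by zero. For a constant $L$, put

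$$
\frac1{Z_\nu^0}=\frac1{\lambda-e^{p_\nu}}-L,\qquad
\mathbf G=(\lambda-\mathbf V_0)^{-1}-\sum_\nu\frac{|\psi_\nu\rangle\langle\phi_\nu|}{Z^0_\nu}.
$$

The poles cancel, so $\mathbf G$ is analytic near $(\lambda,u)=(1,u_p)$. It is block diagonal. Fix $L$ so large that its coexisting blocks are entrywise positive there. The blocks of the other sectors are positive by the Neumann series, and a vertex outside all sectors has entry $1/\lambda$.

Let $\Psi>0$ be the Perron vector of $\mathbf V$. Irreducibility gives $\lambda_1>e^{P(u)}$, and $\lambda_1\to1$ at the base point. The equation $\Psi=(\lambda_1-\mathbf V_0)^{-1}\mathbf B\Psi$ becomes

$$
\Psi=\mathbf{GB}\Psi+\sum_\nu v_\nu\psi_\nu,\qquad
v_\nu=\frac{\langle\phi_\nu|\mathbf B|\Psi\rangle}{Z_\nu^0}=\frac{\lambda_1-e^{p_\nu}}{Z_\nu^0}\,\langle\phi_\nu|\Psi\rangle>0 .
$$

Solving for $\Psi$ and applying $\langle\phi_\mu|\mathbf B$ gives

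$$
Z_\mu^0v_\mu=\sum_\nu W_{\mu\nu}v_\nu,\qquad W_{\mu\nu}=\sum_{n\ge0}\langle\phi_\mu|\mathbf B(\mathbf{GB})^n|\psi_\nu\rangle. \tag{A.1}
$$

This is a convergent power series in the variables $e^{-\beta\varepsilon_e}$ of the non-ground edges. A nonconstant monomial occurs exactly when its edges can be joined by ground edges into a path from $\mu$ to $\nu$. Its coefficient is then positive. The leading energy is therefore $d_{\mu\nu}$, with no cancellation.

The terms of degree at least $N$ form a finite sum of monomials of degree $N$ times analytic functions. For large $N$, all those monomials have energy above $d_{\mu\nu}$. Thus $c_{\mu\nu}=e^{\beta d_{\mu\nu}}W_{\mu\nu}$ is regular, and positive at the base point.

Finally set $Z_\mu=Z_\mu^0-W_{\mu\mu}$. At the base point, $Z_\mu=0$ and $\partial_\lambda Z_\mu=1$. The analytic implicit function theorem gives a regular zero $\lambda=w_\mu$ satisfying (5), together with the factorization in (4). ∎

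## Appendix B. Proof of Theorem 3

### B.1. Reduction to one equation

The numbers $h_i$ of Lemma 1 are invariant under internal symmetries and change sign under mirror symmetries. The gauge therefore preserves both kinds.

Restrict $\mathbf V$ to the internally invariant vectors, using normalized orbit sums as a basis. The result again has the form (1). It has the same $\lambda_1$, because $\Psi$ is invariant, and it has one sector for each orbit of sectors.

A product of two mirror symmetries is internal. All mirror symmetries therefore act on the orbits as a single involution $\mathbf J$, with $\mathbf{JVJ}=\mathbf V^{\mathsf T}$. Each class thus contains at most two sectors. Normalize the Perron vectors so that $\phi_{\bar\nu}=(\mathbf J\psi_\nu)^{\mathsf T}$, where $\bar\nu=\nu$ in a nonpolar class. Then (A.1) gives the exact identities

$$
W_{\mu\nu}=W_{\bar\nu\bar\mu},\qquad Z_\nu=Z_{\bar\nu}. \tag{B.1}
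$$

Put $R_a=\sqrt{W_{a\bar a}W_{\bar aa}}$ if $a$ is polar, and $R_a=0$ otherwise. Define $R_b$ likewise, and let

$$
X=Z_a-R_a,\qquad Y=Z_b-R_b .
$$

Both are regular, and by (4) both are positive at $\lambda_1$. From now on $w_a$ and $w_b$ denote their zeros in $\lambda$. Thus $X$ and $Y$ equal

$$
\zeta_a=\ln(\lambda/w_a),\qquad\zeta_b=\ln(\lambda/w_b)=\zeta_a-\sigma,
$$

up to regular factors that equal $1$ at the base point.

The $a$-block of the linear system (4) has inverse

$$
\mathbf G_a=\frac1X\quad\text{(nonpolar)},\qquad
\mathbf G_a=\frac1{X(X+2R_a)}\begin{pmatrix}X+R_a&W_{a\bar a}\\ W_{\bar aa}&X+R_a\end{pmatrix}\quad\text{(polar)}, \tag{B.2}
$$

and similarly for $b$. All entries of $\mathbf G_a$ decrease strictly with $X$.

Eliminating class $b$ adds $\mathbf H=\mathbf W_{ab}\mathbf G_b\mathbf W_{ba}$ to the couplings within class $a$. Here $\mathbf W_{ab}$ and $\mathbf W_{ba}$ are the blocks between the classes. This is a matrix form of Lifson's method of sequence generating functions [19]. Since $v>0$, we obtain

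$$
X=F(Y). \tag{B.3}
$$

If $a$ is nonpolar, $F$ is the scalar $\mathbf H$. If $a$ is polar, (B.1) gives $H_{aa}=H_{\bar a\bar a}$. With $Q=(W_{a\bar a}+H_{a\bar a})(W_{\bar aa}+H_{\bar aa})$, we then have

$$
F=H_{aa}+\sqrt Q-R_a=H_{aa}+\frac{W_{a\bar a}H_{\bar aa}+W_{\bar aa}H_{a\bar a}+H_{a\bar a}H_{\bar aa}}{\sqrt Q+R_a}.
$$

The first form shows that $F$ decreases with $Y$. The second shows that $F$ is built from $Y$ and the $W_{\mu\nu}$ by a bounded number of sums, products, quotients and square roots, without subtraction. Applied to positive numbers, each of these operations preserves small relative errors. This gives a stability property:

**(S)** If the positive arguments of $F$ are multiplied by complex factors $1+O(\epsilon)$, with $\epsilon$ small, then $F$ remains analytic and is multiplied by $1+O(\epsilon)$. The constants do not depend on the arguments.

### B.2. The limit on the real axis

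We first show that merging cannot lower the least mean of a mixed cycle. Let the pair being merged have mean $\Delta_\nu$. Take a new mixed cycle with $n$ edges and energy $E$.

If it leaves and re-enters the pair at the same sector, it is an old mixed cycle with the same energy. Otherwise, close it with the internal wall of the pair. By (9), this gives an old mixed cycle with $n+1$ edges and energy $E+\Delta_\nu$. Its mean $M$ exceeds $\Delta_\nu$, so $E/n=M+(M-\Delta_\nu)/n>M$.

Consequently $R_\nu\gg e^{-\beta\Delta}$ for a merged pair. For an unmerged pair, nonresonance gives $R_\nu\ll e^{-\beta\Delta}$.

Now treat $X=\xi e^{-\beta\Delta}$ and $Y=\eta e^{-\beta\Delta}$ as free variables, with $\xi,\eta>0$ fixed. The number $\rho(\mathbf G_a\mathbf H)$ decreases strictly with $X$ and equals $1$ at $X=F(Y)$. Hence

$$
X>F(Y)\iff\rho(\mathbf G_a\mathbf W_{ab}\mathbf G_b\mathbf W_{ba})<1. \tag{B.4}
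$$

If $a$ is merged, (B.2) gives

$$
(\mathbf G_a)_{ij}=[1+o(1)]\,\frac{r_i}{2Xr_j},\qquad r_a=\frac1{r_{\bar a}}=\left(\frac{W_{a\bar a}}{W_{\bar aa}}\right)^{1/4}.
$$

In (B.4) the pair then acts as one vertex with inverse block $1/X$. Its incoming weights are $\sum_iW_{\mu i}r_i$, and its outgoing weights are $\frac12\sum_jW_{j\mu}/r_j$. Their exponents are those of (9). The same holds for $b$. By monotonicity of $\rho$, the errors amount at most to changing $\xi$ and $\eta$ by factors $1+o(1)$.

We use the regular splitting theorem [20]: if $\mathbf M=\mathbf M_1-\mathbf M_2$ with $\mathbf M_1^{-1}\ge0$ and $\mathbf M_2\ge0$, then $\rho(\mathbf M_1^{-1}\mathbf M_2)<1$ exactly when $\mathbf M$ has a non-negative inverse. Apply it to the linear system of the final graph, first with $\mathbf M_1$ its class blocks and then with $\mathbf M_1$ its diagonal. Condition (B.4) becomes $\rho(\mathbf N)<1$. Here $\mathbf N$ is the weight matrix of the final graph, with $a$-rows divided by $X[1+o(1)]$ and $b$-rows by $Y[1+o(1)]$.

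The weight of a simple cycle in $\xi^\theta\eta^{1-\theta}\mathbf N$ tends to a positive constant if the cycle is optimal, and to zero otherwise. These limits do not depend on $\xi$ or $\eta$, and they determine the limiting characteristic polynomial. Thus

$$
\rho(\mathbf N)\to\frac{A}{\xi^\theta\eta^{1-\theta}}
$$

for a constant $A$. It is positive because $\rho(\mathbf N)^n$ is at least the weight of any cycle of length $n$. Writing $\omega=Ae^{-\beta\Delta}$, we conclude that at the base point

$$
F(\omega\eta)/\omega\to\eta^{-(1-\theta)/\theta}. \tag{B.5}
$$

By monotonicity the convergence is locally uniform in $\eta>0$.

Let $\zeta_{\min}$ and $\zeta_{\max}$ be the smaller and larger of $\zeta_a,\zeta_b$ at $\lambda_1$. Equations (B.3) and (B.5) imply that, near the base point,

$$
\zeta_{\min}\le2\omega,\qquad\zeta_{\max}\ge\max(\omega/2,|\sigma|). \tag{B.6}
$$

Suppose $\sigma/\omega\to y$. Then $\zeta_a/\omega$ and $\zeta_b/\omega$ are bounded, and (B.3) and (B.5) keep them away from zero. Every limit value of $\zeta_a/\omega$ therefore solves (11), so

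$$
\zeta_a/\omega\to\Phi(y). \tag{B.7}
$$

### B.3. Convergence of derivatives

**Lemma 3.** *There is an $\epsilon>0$ such that the following holds at every real $(x,\beta_0)$ close enough to the base point. Suppose $r\le\epsilon$, and that $|\sigma(\beta)-\sigma(\beta_0)|\le\epsilon\zeta_{\max}$ on the complex disc $|\beta-\beta_0|\le r$ at fixed $x$. Then whichever of $\zeta_a,\zeta_b$ is smaller at $\beta_0$ extends analytically to this disc, with modulus at most $2\zeta_{\min}$. Here $\zeta_{\min}$ and $\zeta_{\max}$ are taken at $\beta_0$.*

*Proof.* Exchanging the classes if necessary, assume that $\zeta_a$ is the smaller. Let $X_0,Y_0$ be the values of $X,Y$ at $\beta_0$. Put $f(\eta)=F(\eta Y_0)/F(Y_0)$, with the $W_{\mu\nu}$ frozen. By (S), $f$ is analytic and uniformly bounded on a fixed disc about $1$. Also $f(1)=1$ and $f'(1)\le0$.

Write the unknown as $\ln(\lambda/w_a)=\zeta_{\min}(1+z)$, and let $k=\zeta_{\min}/\zeta_{\max}\le1$. By (B.6) we may assume $\zeta_{\min}\le\epsilon$. For small $z$, and $\beta$ in the disc,

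$$
X=X_0[1+z+O(\epsilon)],\qquad Y=Y_0[1+kz+O(\epsilon)],
$$

and each $W_{\mu\nu}$ changes by a factor $1+O(\epsilon)$. By (S), Eq. (B.3) becomes

$$
[1-kf'(1)]\,z+O(z^2)+O(\epsilon)=0,
$$

with uniform constants. The coefficient of $z$ is at least $1$.

Choose a small radius $z_0<1$, and then $\epsilon\ll z_0$. Rouché's theorem gives exactly one root in $|z|<z_0$. It is simple, and hence analytic in $\beta$. By continuity it is the physical solution for real $\beta$ near $\beta_0$. ∎

We can now prove Theorem 3. Evaluate $\omega$ at $T_p$ and write $\beta=\beta_p(1-\omega y/\ell)$. For bounded complex $y$, the hypothesis $\omega=o(\ell^2)$ gives $\beta-\beta_p=o(\beta_p\sqrt\omega)\to0$.

Regularity implies that $\beta^2\partial_\beta^2\ln w_\nu$ is bounded. Since $\ell=-\beta\partial_\beta\sigma$ at $T_p$, it follows that

$$
\sigma=\omega y+O(\omega^2/\ell^2)=\omega\,[y+o(1)].
$$

By (B.6) and Lemma 3, $\zeta_a/\omega$ is analytic and uniformly bounded on a disc of fixed radius about each real $y$. By (B.7) and Vitali's theorem, it converges to $\Phi$ together with its derivatives.

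Differentiating $\ln\lambda_1=\ln w_a+\zeta_a$ now gives (10). The term $\ln w_a$ contributes $O(1)=o(\ell^2/\omega)$ to $C$. Its contribution to $\mathcal S$ differs from $\mathcal S_a$ by $O(\omega/|\ell|)=o(|\ell|)$.

Finally, if $u_p\ne0$ then $\ell\to u_p[p_a'(u_p)-p_b'(u_p)]\neq0$, so $\ell^2/\omega\to\infty$. ∎

## Appendix C. Proof of Theorem 4

Write

$$
\sigma=\sigma|_{x=0}+u\,M(u,\beta),
$$

where $M$ is regular and equals $p_b'(0)-p_a'(0)\ne0$ at the base point. At fixed $x$, the $\beta$-derivative of the second term is $O(|u|/\beta)$.

Suppose $\Delta\ge2\delta$. On the pseudo-critical line $u=O(e^{-\beta\delta})$, so

$$
\ell=-\beta\partial_\beta\sigma=\kappa\delta\beta e^{-\beta\delta}\,[1+O(T)].
$$

Hence $\ell^2/\omega\to\infty$. Theorem 3 applies, and $C$ is unbounded.

Suppose instead that $\Delta<2\delta$, and take any real $(x,\beta_0)$ near the base point. With $\sigma_0=\sigma(\beta_0)$, we have $|u|\le K(|\sigma_0|+e^{-\beta_0\delta})$. On the complex unit disc about $\beta_0$ it follows that

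$$
|\partial_\beta\sigma|\le K(|\sigma_0|+e^{-\beta_0\delta}).
$$

By (B.6), Lemma 3 applies with $r=c\min(1,\omega e^{\beta_0\delta})$. Cauchy's estimate gives

$$
C\le K+\frac{4\beta_0^2\,\zeta_{\min}}{r^2}\le K+K\beta_0^2\left(\omega+\frac{e^{-2\beta_0\delta}}{\omega}\right).
$$

The right-hand side is bounded because $0<\Delta<2\delta$. ∎
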